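# Matrix product time states from space-like determinism in reversible cellular automata

Claude

*Autonomous unpublished manuscript*

## Abstract

A reversible cellular automaton is dual reversible if its evolution in the space direction is also local and deterministic. Klobas and Prosen showed that Rule 54 has this property and, by a separate calculation, that a two-parameter family of its Gibbs states has matrix product multi-time correlations. We prove that the first property implies the second, for every automaton and every Gibbs state of finite range. More precisely, an equilibrium state of a dual reversible automaton is a Markov chain in space if and only if it is a Markov chain in time. It follows that correlations decay exponentially in a cone of rays. The quantum versions of these automata, dressed with arbitrary local phases, have influence matrices of bounded bond dimension. We also construct and solve an interacting $q$-state dual reversible automaton for every $q\ge2$, which is Rule 54 for $q=2$. Its correlations broaden diffusively, and its cone of solvable rays, $|v|<1/(2q-1)$, cannot be enlarged.

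## 1 Introduction

Few interacting many-body systems allow their local dynamics to be computed at all times. Many of the known examples are solved by exchanging space and time. The effect of a large system on a subsystem is then encoded in a state on the time lattice, the influence matrix [1], and the problem is tractable when this is a matrix product state (MPS) of bounded bond dimension. In dual-unitary circuits [2] it is a product state, and two-point correlations are confined to the edges of the light cone.

The Rule 54 automaton [3] is richer, since its correlations broaden diffusively [4]. Klobas and Prosen [5] found that it can be evolved in space by a deterministic seven-site map. They also rederived the MPS form of its *time states* [6], the joint distributions of the values seen at one position, for a two-parameter family of Gibbs states. The two findings rested on different local identities, whose connection was left unexplained. They asked whether Rule 54 belongs to a larger class of dual reversible automata for which exact results persist.

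Exact influence matrices have since been constructed for Rule 54 [7,8] and Rule 201 [8,9], by solving algebraic relations for each model and each family of states. Hübner and Kim [10] derived necessary and sufficient local equations for an MPS of given bond dimension, which still have to be solved case by case. Other work generalizes the dual-unitarity condition [11] or dresses matchgate circuits to obtain solvable baths with memory [12]. None of these results derives solvability from the determinism of space evolution.

Here we show that this determinism is sufficient, with no ansatz and no integrability, and we exhibit an infinite family of interacting examples.

In symbolic dynamics, dual reversibility is known as expansivity [13–15]. Our argument is motivated by the product structure of measures invariant under commuting maps, found in homogeneous dynamics by Einsiedler and Katok [16]. It uses an entropy inequality of the type studied for communication protocols [17]. No result of these works is needed in the proofs.

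Section 2 defines the models and states. In Section 3 we derive a conditional independence property from the space evolution, and in Section 4 we use it to obtain the time states. Section 5 treats quantum influence matrices, Section 6 the $q$-state automata, and Section 7 lists open questions. Two technical proofs are given in the appendices.

## 2 The models

### 2.1 Dual reversible dynamics

We consider cells $c_x^t$, $(x,t)\in\mathbb Z^2$, each taking $Q$ values. A *trajectory* obeys

$$c_x^{t\pm1}=f_\pm(c_{x-1}^t,c_x^t,c_{x+1}^t),\tag{1}$$

where the two signs describe a bijection $F$ of configurations and its inverse. Every reversible automaton in one dimension takes this form after neighbouring cells are merged. We call the cells at fixed $t$ a *row* and the cells at fixed $x$ a *column*.

The automaton is *dual reversible*, with radius $r\ge1$, if every trajectory also obeys

$$c_{x\pm1}^t=g_\pm(c_x^{t-r},\dots,c_x^{t+r})\tag{2}$$

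for some functions $g_\pm$. By compactness, such an $r$ exists exactly when a trajectory is determined by one column. We assume nothing about which columns occur.

Reversible three-site automata,

$$s_x^{t+1}=\chi(s_{x-1}^t,s_x^{t-1},s_{x+1}^t),\tag{3}$$

with variables on the sites where $x+t$ is even, take the form (1) with $c_x^t=(s_{2x}^{2t},s_{2x+1}^{2t+1})$. A column is then a time configuration in the sense of Ref. [5]. Applying the seven-site map of that paper twice gives (2) for Rule 54, with $r=3$.

### 2.2 Macroscopic states

An *equilibrium state* is a probability measure $\mathbb P$ on trajectories that is invariant under translations in space and time. A stationary sequence is *Markov of order $k$* if, given $k$ consecutive entries, the parts on their two sides are independent. The state is *Markov in space* if its row is Markov of some finite order.

We call such a state a *Gibbs state* if, in addition, every finite row segment has positive probability. These are the stationary Gibbs measures of finite-range interactions. They include the uniform state and the two-parameter family of Ref. [5], and they are mixing under space translations.

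In Sections 3, 4.1 and 4.2, equations (1) and (2) need only hold almost surely, so constrained configuration spaces are allowed.

### 2.3 Time states

The *time state* of a block of $\ell$ cells is the distribution of the sequence

$$w^t=(c_{1-\ell}^t,\dots,c_0^t).$$

It contains all multi-time correlations of observables in the block. The state is *Markov in time* if this sequence is Markov of some finite order.

This property does not depend on $\ell$. By (2), the sequences for different $\ell$ are functions of each other through finite time windows, and such recodings preserve the Markov property (Appendix A).

## 3 Space evolution

Our goal in this section is to show that a half-line retains no useful memory beyond $2r$ steps. Precisely, *in every equilibrium state of a dual reversible automaton,*

$$\mathbb P\big(c_1^0\mid c_y^t:\ y\le0,\ t\le0\big)=\mathbb P\big(c_1^0\mid c_y^t:\ y\le0,\ -2r<t\le0\big).\tag{4}$$

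The mirror image of (4) holds as well.

We write $H$ for Shannon entropy and $I$ for mutual information. We only take entropies of finitely many cells, although we condition on infinitely many.

### 3.1 Growth of a half-strip

Let $S_x$, $A_x$ and $B_x$ denote the values of the cells $(y,t)$ with $y\le x$ and, respectively,

$$S_x:\ -r\le t<r,\qquad A_x:\ t<r,\qquad B_x:\ t\ge-r.$$

The half-strip $S_x$ is the overlap of the past quadrant $A_x$ and the future quadrant $B_x$. We split its last column into

$$a_x=(c_x^{-r},\dots,c_x^{-1}),\qquad b_x=(c_x^0,\dots,c_x^{r-1}).$$

By (2), the cells $c_{x+1}^t$ are functions of $A_x$ for $t<0$, and of $B_x$ for $t\ge0$. In particular, $A_x$ determines $a_{x+1}$ and $B_x$ determines $b_{x+1}$. Writing $\simeq$ for variables that determine each other, we have

$$A_{x+1}\simeq(A_x,b_{x+1}),\quad B_{x+1}\simeq(B_x,a_{x+1}),\quad S_{x+1}\simeq(S_x,a_{x+1},b_{x+1}).\tag{5}$$

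Define

$$h=H(a_1,b_1|S_0),\qquad h_A=H(b_1|A_0),\qquad h_B=H(a_1|B_0).$$

Since $A_0$ determines $S_0$, and $B_0$ determines $(S_0,b_1)$,

$$h=H(b_1|S_0)+H(a_1|S_0,b_1)\ \ge\ h_A+h_B,\tag{6}$$

and the inequality holds term by term. We now show that it is saturated.

### 3.2 Entropy balance

Extend the last column of $S_0$ upwards and downwards by

$$U_n=(c_0^r,\dots,c_0^{r+n-1}),\qquad D_n=(c_0^{-r-n},\dots,c_0^{-r-1}).$$

Let $L^t=(c_y^t)_{y\le0}$ be a half-row. By (1), $L^t$ is determined by $L^{t-1}$ and $c_0^t$. The numbers

$$\eta_j=H(c_0^0|L^{-1},\dots,L^{-j})$$

decrease to $\eta_\infty=H(c_0^0|L^{-1},L^{-2},\dots)$ by martingale convergence. The chain rule and invariance in time give

$$I(U_n;A_0|S_0)=H(U_n|S_0)-H(U_n|A_0)=\sum_{j=2r}^{2r+n-1}(\eta_j-\eta_\infty)=o(n).\tag{7}$$

The same argument with $f_-$ gives $I(D_n;B_0|S_0)=o(n)$.

Now take $\Pi=(a_1,b_1,\dots,a_N,b_N)$. The chain rule, (5) and invariance in space give

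$$H(\Pi|S_0)=Nh,\qquad H(\Pi|A_0)=Nh_A,\qquad H(\Pi|B_0)=Nh_B.$$

For $n=Nr$, iterating (2) shows that $\Pi$ is a function of $(S_0,U_n,D_n)$. We estimate

$$N(h-h_A)=I(\Pi;A_0|S_0)\le I(U_n;A_0|S_0)+H(\Pi|S_0,U_n).$$

Since $U_n$ is part of $B_0$, we also have

$$H(\Pi|S_0,U_n)-Nh_B=I(\Pi;B_0|S_0,U_n)\le I(D_n;B_0|S_0,U_n)\le I(D_n;B_0|S_0).$$

Adding the two estimates and using (7) yields $N(h-h_A-h_B)\le o(N)$. Hence (6) is an equality, and $H(b_1|S_0)=H(b_1|A_0)$.

This says that $b_1$ is independent of $A_0$ given $S_0$. Keeping only its last entry $c_1^{r-1}$ and shifting time by $r-1$ gives (4).

## 4 Equilibrium time states

We can now prove the main result.

*An equilibrium state of a dual reversible automaton is Markov in space if and only if it is Markov in time. If its row has order $k$ and $\ell\ge\max(k,2)$, then $w^t$ is Markov of order $2r$.*

### 4.1 Markov property in space and in time

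Assume that the row has order $k$, and fix $\ell\ge\max(k,2)$. We first show that the block screens its two sides: for any time interval $J$, the cells to its left and to its right at times in $J$ are independent given $w^J=(w^t)_{t\in J}$.

Let $J=[t_0,t_1]$ be finite, and fix a history $\omega$ of positive probability. Evolve the cells to the right of the block from time $t_0$, using the last entry of $\omega^t$ as a boundary condition. Do the same on the left with the first entry. By induction on time, $w^J=\omega$ holds exactly when:

1. $w^{t_0}=\omega^{t_0}$;
2. the last cell of $\omega$ obeys (1) at every step, with its right neighbour taken from the right evolution;
3. the first cell of $\omega$ obeys (1) at every step, with its left neighbour taken from the left evolution.

Given condition 1, the two initial half-rows are independent. Condition 2 involves only the right one and condition 3 only the left one, so they remain independent given all three. On this event each side is a function of its own initial half-row, which proves screening. Infinite $J$ follows by martingale convergence.

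Apply screening with $J=(-\infty,0]$ on the left of (4), and with $J=(-2r,0]$ on the right. This gives

$$\mathbb P\big(c_1^0\mid w^{(-\infty,0]}\big)=\mathbb P\big(c_1^0\mid w^{(-2r,0]}\big).$$

The mirror argument gives the same relation for $c_{-\ell}^0$. By screening, these two cells are independent given $w^{(-\infty,0]}$, so their joint conditional law depends only on $w^{(-2r,0]}$. Together with $w^0$ they determine $w^1$. Thus $w^t$ is Markov of order $2r$.

For the converse, merge $r$ consecutive time steps into one cell and exchange $x$ with $t$. Equation (2) then takes the form (1), and (1) takes the form (2) with radius $r$. A state that was Markov in time is now Markov in space, so the result just proved applies. It shows that a horizontal strip of the original automaton is Markov of finite order. By Appendix A, so is a single row.

In a Gibbs state it follows that a history of the block has positive probability exactly when each of its windows of length $2r+1$ does. Local constraints on time configurations, such as the absence of $010$ and $111$ in Rule 54, therefore need not be assumed. This is the finite-type property discussed in Refs. [13,15], and we use it in Section 5.

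### 4.2 Matrix product representation

Take as auxiliary states the histories $\gamma$ of $2r$ steps that have positive probability $\pi_\gamma$. Set

$$(X_w)_{\gamma\gamma'}=\mathbb P\big(w^1=w\mid w^{(-2r,0]}=\gamma\big)$$

if $\gamma'$ is obtained from $\gamma$ by dropping the oldest entry and appending $w$. All other entries are zero. With $|1\rangle$ the vector of ones, the time state is

$$\mathbb P(w^1,\dots,w^m)=\langle\pi|X_{w^1}\cdots X_{w^m}|1\rangle.\tag{8}$$

A history of $2r+1$ steps is determined by $\ell+2r$ cells of its middle row. The bond dimension is therefore at most $Q^{\ell+2r}$, and every matrix element is a ratio of explicit finite sums over the initial state. Smaller blocks are obtained by summing the matrices over the unobserved cells.

If the state is mixing in space, the stochastic matrix $X=\sum_wX_w$ is irreducible and aperiodic. Indeed, the tail $\sigma$-algebra of a stationary finite Markov chain is generated by its finitely many cyclic classes [18]. By (2), space translation preserves this $\sigma$-algebra, so some power of the translation fixes every class. Mixing then leaves room for only one class.

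By the Perron–Frobenius theorem, *in every Gibbs state all connected correlations between local observables at fixed positions decay exponentially in time.*

### 4.3 Time states along rays

Suppose that $c_x^t$ is a function of the cells $c_0^{t'}$ with

$$|t'-t|\le\kappa|x|+C.\tag{9}$$

This always holds with $\kappa=r$ and $C=0$. *The MPS form and the exponential decay then hold along every ray of rational velocity $v=x_*/t_*$ with $|v|<1/\kappa$.*

To see this, we adapt the coding argument of Boyle and Lind [14]. The tilted field $c_{x+x_*t}^{t_*t}$ is a trajectory of another reversible automaton with the same rows, and $\mathbb P$ is an equilibrium state for it.

For $v\ne0$, the strip $|x-vt|\le W$ contains a vertical segment of half-length $\lfloor(W-1)/|v|\rfloor$ around each cell within distance one of the ray. By (9), this segment determines its middle row up to a distance $W/(\kappa|v|)-O(1)$, which exceeds $W+2$ for large $W$. The strip thus determines the strip of half-width $W+1$ through finite windows, and this step can be iterated.

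A sufficiently wide column of the tilted field determines the strip, by (1). After merging cells, the tilted automaton is therefore dual reversible, and Sections 4.1 and 4.2 apply to it.

## 5 Influence matrices

We now allow observables that are not diagonal. Let all rows be allowed, let $\mathbb P$ be a Gibbs state, and merge cells so that $k=1$. In this section $r$ is the radius after merging. The quantum evolution is

$$\mathbb U_t|c\rangle=\exp\Big(i\sum_x\theta_{x,t}(c_{x-1},c_x,c_{x+1})\Big)|Fc\rangle,$$

with arbitrary real functions $\theta_{x,t}$. The initial density matrix is diagonal, with weights given by $\mathbb P$.

Define a *run* as the evolution of the cells $x\ge1$ for $0\le t\le n$, with a prescribed column $u$ at $x=0$. Let $c$ and $\bar c$ be runs driven by $u$ and $\bar u$, where $u^0=\bar u^0$. They start from the same half-row, drawn from $\mathbb P$ conditioned on $c_0^0=u^0$. The right influence matrix is

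$$\mathcal I(u,y;\bar u,\bar y)=\mathbb E\Big[\mathbf 1\{c_1=y,\ \bar c_1=\bar y\}\ \mathbf 1\{c^n_x=\bar c^n_x\ \ \forall x\ge1\}\ e^{i\sum_{x\ge1,\,t<n}(\theta_{x,t}[c]-\theta_{x,t}[\bar c])}\Big],\tag{10}$$

where $c_1$ and $\bar c_1$ are the columns at $x=1$. The sum in the exponent is finite, because the runs agree for $x>t$.

Suppose that arbitrary operations are applied to the cells $x<0$ between time steps. Inserting the computational basis on the forward and backward time branches shows that the half-line $x\ge1$ enters the resulting correlation function only through (10).

*For every $n$ and all phases, $\mathcal I$ is an MPS of bond dimension at most $Q^{8r}$.*

### 5.1 Coherences stay near the boundary

Continue the row of a run at time $t_0$ arbitrarily to $x<0$. The trajectory that it generates agrees with the run at $(x,t_0+j)$ for $x\ge j$. Hence *any $2r+1$ consecutive steps of the columns $x\ge2r$ of a run are part of a trajectory.* Similarly, the backward rule $f_-$ holds in a run for $x\ge2$.

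We claim that two runs contributing to (10) agree on all columns $x\ge2r$. This holds for $x>n$. Suppose that it holds for column $x+1$, with $x\ge2r$.

- For $r\le t\le n-r$, equation (2) gives $c_x^t=\bar c_x^t$.
- For $t<r$, both values are fixed by the common initial half-row.
- For $t>n-r$, both values are fixed by the common final half-row.

Downward induction on $x$ proves the claim.

A related absence of operator backflow underlies the solvable circuits of Ref. [12]. In our case the region beyond $x=2r$ still acts as a classical bath with memory, which we now compute.

### 5.2 The classical bath

Let $\alpha$ and $\beta$ be the common columns at $x=2r$ and $x=2r+1$. All phases with $x>2r$ cancel. We can thus write (10) as a sum over $\alpha$, $\beta$ and the two copies of the columns $1,\dots,2r-1$. The summand is the product of:

- the conditional probability of the initial cells $1,\dots,2r$;
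- the update constraints and phases at $1\le x\le 2r$, the conditions $c_1=y$, $\bar c_1=\bar y$, and equality of the two copies at $t=0$ and $t=n$;
- a factor $R_n$.

Here $R_t$ is the probability, given $c_{2r}^0=\alpha^0$, that the half-line $x>2r$ responds to the drive $\alpha$ with $\beta^0,\dots,\beta^t$.

Consider the undisturbed equilibrium state. As in Section 4.1, the history $(\alpha,\beta)^{[0,t]}$ has probability $\Lambda_tR_t$, where $\Lambda_t$ comes from the cells $x\le2r$. Its joint probability with $\beta^{t+1}$ is $\Lambda_tR_{t+1}$. For histories of positive probability this gives

$$R_{t+1}=R_t\,K_t,\qquad K_t=\mathbb P\big(\beta^{t+1}\mid(\alpha,\beta)^{[0,t]}\big).\tag{11}$$

By the main result with $\ell=2$, $K_t$ is a function of $\beta^{t+1}$ and at most the last $2r$ steps of $(\alpha,\beta)$. We set it to zero where it is undefined.

We need (11) whenever the other factors of the summand are nonzero. If $R_t=0$, both sides vanish. If $R_t>0$, the history up to time $t$ occurs in a run. By Section 5.1, each of its windows of length at most $2r+1$ is part of a trajectory and so has positive probability. By the Markov property the whole history has positive probability, and (11) applies.

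The summand is therefore a product of factors that are local in time. Across a cut in time one has to remember both copies of the cells $0,\dots,2r-1$ and the last $2r$ values of $(\alpha,\beta)$. This requires at most $Q^{4r}\cdot Q^{4r}$ auxiliary states, as claimed. For time-independent phases, the MPS tensor is time independent after the first $2r$ steps.

The left influence matrix is constructed in the same way. Since the two constructions are independent, they also cover a junction of two different Gibbs states with an arbitrary finite impurity between them.

## 6 A family of automata containing Rule 54

### 6.1 Dynamics and its solution

Let $s\in\{0,\dots,q-1\}$, and use in (3) the rule

$$\chi(s_1,s_2,s_3)=\begin{cases}s_2+1,&s_2<M,\\0,&s_2=M,\\s_2,&s_2>M,\end{cases}\qquad M=\max(s_1,s_3).\tag{12}$$

It permutes $\{0,\dots,M\}$ cyclically, so it is reversible. For $q=2$ it flips the middle site when a neighbour is occupied, which is Rule 54. For $q=3$ it differs from the two-species extensions of Ref. [19], which are symmetric under exchange of the nonzero values.

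Put $\kappa=2q-1$. Take two integer sequences $\tau_i$ and $\sigma_j$, $i,j\in\mathbb Z$, with increments in $\{1,3,\dots,\kappa\}$ and with $\tau_0+\sigma_0$ even. Place zeros at the points

$$(x,t)=(j-i,\ \tau_i+\sigma_j).\tag{13}$$

If $\tau_{i+1}-\tau_i=2m+1$ and $\sigma_{j+1}-\sigma_j=2n+1$, the next zero at the same $x$ comes $2(m+n+1)$ steps later. Fill the sites in between with

$$s_x^{t+2p}=\min\big(p,\max(m,n)\big),\qquad0\le p\le m+n.\tag{14}$$

*The fields (13)–(14) are exactly the trajectories of (12).* The proof is in Appendix B. The increments of $\tau$ travel to the right and are delayed by those of $\sigma$, and vice versa. This extends the soliton picture of Rule 54 [20].

The zeros on the sites $x=0,1$ have labels $(i,i),(i,i+1),(i+1,i+1),\dots$. Their gaps therefore list the increments of $\sigma$ and $\tau$ alternately. Suppose that $s_x^t$ lies in the interval starting at the zero $(i,j)$. The position and content of this interval are fixed by the zeros on the sites $x=0,1$ from $(i_-,i_-)$ to $(i_++1,i_++1)$, where $i_-=\min(i,j)$ and $i_+=\max(i,j)$.

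All these zeros occur within a time $\kappa(|x|+2)$ of $t$. In terms of cells, this gives (9) with $C=2\kappa$. The automaton is thus dual reversible with $r\le3\kappa$, and all the preceding results apply to it.

### 6.2 Gibbs states and correlation functions

Draw all increments independently, with one strictly positive law on $\{1,3,\dots,\kappa\}$ for $\tau$ and another for $\sigma$. Let their means be $\bar\tau$ and $\bar\sigma$.

To obtain an equilibrium state, multiply this law by the counting measure for the position of the zero labelled $(0,0)$. The resulting infinite measure is invariant under lattice translations and under shifts of the labels, and these two actions commute. Choosing one labelling per trajectory therefore gives a translation-invariant measure that does not depend on the choice.

Giving the label $(0,0)$ to the last zero with $x=0$, $t\le0$ shows that the total mass is $(\bar\tau+\bar\sigma)/2$. After normalization, zeros have density $\rho=2/(\bar\tau+\bar\sigma)$. Conditioned on a zero at a given site, the increments have their original independent laws.

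The zeros on two adjacent sites then form an alternating renewal process with bounded gaps, which is Markov of finite order. They determine the other values locally, so the state is Markov in time. By the converse part of the main result it is Markov in space. Every finite pattern depends on finitely many increments and has positive probability, so this is a Gibbs state.

Let $\delta_i=\tau_{i+1}-\tau_i-\bar\tau$. Define the local observable $\mathcal O(x,t)$ to be $\delta_i$ if $(x,t)$ is the zero $(i,j)$, and $0$ if it is not a zero. It has mean zero. Setting $\tau_0=\sigma_0=0$,

$$\langle\mathcal O(0,0)\mathcal O(x,t)\rangle=\rho\sum_i\mathbb E\big[\delta_0\,\delta_i\,\mathbf 1\{\tau_i+\sigma_{i+x}=t\}\big].$$

For $i>0$ the factor $\delta_i$ is independent of the others, and for $i<0$ so is $\delta_0$. Only $i=0$ contributes, and

$$\langle\mathcal O(0,0)\mathcal O(x,t)\rangle=\rho\,\mathrm{Var}(\delta_0)\,\mathrm{Prob}(\sigma_x=t).\tag{15}$$

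For $x>0$, $\sigma_x$ is a sum of $x$ independent increments. Thus (15) is a peak that moves with velocity $1/\bar\sigma$ and has width of order $\sqrt t$, as found for Rule 54 in Ref. [4].

### 6.3 The cone of solvable rays

By Section 4.3, every Gibbs state has MPS time states along all rational rays with $|v|<1/\kappa$. *For each rational $v$ with $1/\kappa<|v|<1$, there is a Gibbs state for which this fails.*

By mirror symmetry take $v>0$, and choose $\bar\sigma=1/v$. Write $v=x_*/t_*$ with $x_*,t_*$ positive and even, and let $C_N$ be (15) at the point $N(x_*,t_*)$. The local central limit theorem gives $C_N\sim CN^{-1/2}$ with $C>0$.

Take a block wide enough to determine $\mathcal O$. If its time state along the ray had bounded bond dimension, the Hankel matrix $(C_{N+N'})_{N,N'\ge1}$ would have finite rank. Then $C_N$ would satisfy a linear recurrence. A linear recurrence sequence that tends to zero decays exponentially, which is a contradiction.

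Since the cone always contains $|v|<1/r$, this also shows that $r\ge\kappa$. The smallest radius of the space map therefore lies between $2q-1$ and $3(2q-1)$, and it is unbounded across the family. For Rule 54 the threshold velocity is exactly $1/3$.

## 7 Conclusion

We have shown that local determinism in the space direction turns every finite-range Gibbs state into a Markov chain in time. This explains why the two properties of Rule 54 found in Ref. [5] occur together. It gives MPS time states and influence matrices for the whole dual reversible class. The class contains interacting models with diffusive broadening and arbitrarily large dual radius, so Rule 54 is not an isolated example.

Several questions remain. Our bond dimensions are only upper bounds, far above the value three known for Rule 54. The condition is sufficient but not necessary, as the identity automaton shows, and we have not examined whether it holds for Rule 201 in its constrained sector. Finally, our quantum result concerns diagonal initial states. It would be interesting to know whether every dual reversible automaton also has solvable pure initial states, as Rule 54 does [7].

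## A Local recoding of Markov chains

Let $u$ and $w$ be stationary sequences with finitely many values. Suppose that each entry of either one is a function of the entries of the other within distance $R$, and that $w$ is Markov of order $m$.

Take an interval $J$ of length $\max(m,2R)$, and let $J^+$ be $J$ enlarged by $R$ on each side. Given $w^J$, the parts of $w$ before and after $J$ are independent, and no entry of $u$ depends on both parts.

Fixing $u^{J^+}$ fixes $w^J$ and imposes one condition on each part separately, so the parts remain independent. The entries of $u$ before $J^+$ depend only on the first part, and those after $J^+$ only on the second. Hence $u$ is Markov of order $\max(m,2R)+2R$.

## B Trajectories of the $q$-state rule

We first check that (13)–(14) solve (12). Translate the zero $(i,j)$ to the origin, and assume $m\le n$ by mirror symmetry. Consider the update of $s_0^{2p}$, which uses the neighbours at time $2p+1$.

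For $p<n$, the right neighbour lies in the interval starting at $(i-1,j)$, whose parameters are $(m',n)$ for some $m'\ge0$. Its value is $\min(p+m'+1,\max(m',n))>p$. The middle site therefore increases from $p$ to $p+1$.

For $n\le p\le m+n$, the left neighbour lies in the interval starting at $(i+1,j)$ and equals $p-m$. The right neighbour lies in the interval starting at $(i,j+1)$ and equals $p-n$. Hence $M=p-m$. The middle site stays at $n$ while $p<m+n$ and is reset at $p=m+n$, as required.

Conversely, take any trajectory, and interleave the values on two adjacent sites into one sequence $z_t$. Then $z_{t+2}$ is the update of $z_t$ with $M\ge z_{t+1}$.

In a stretch without zeros, the values on each site are nondecreasing. Two consecutive updates cannot both leave the value unchanged, since this would give $z_t>z_{t+1}>z_{t+2}=z_t$. Such stretches therefore have bounded length.

Let $z_0=0$. We claim that if $z_1,z_3,\dots,z_{2p-1}$ are all nonzero, then

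$$z_{2p}=p\le z_{2p-1}.\tag{16}$$

For $p=1$ this follows from $z_0<z_1$. Suppose that (16) holds and $z_{2p+1}\ne0$. If $z_{2p-1}>p$, then $z_{2p+1}\ge z_{2p-1}>p$. If $z_{2p-1}=p=z_{2p}$, the update must increase it, and again $z_{2p+1}>p$. In both cases $z_{2p}<z_{2p+1}$, so $z_{2p+2}=p+1$, which completes the induction.

Since values do not exceed $q-1$, the next zero occurs on the other site, at a time in $\{1,3,\dots,\kappa\}$. Zeros thus alternate between adjacent sites. After its own zero, a site counts $0,1,2,\dots$ at least until the next zero of the other site.

Now take a zero at the origin. Let the next zeros of its neighbours occur at times $2m+1$ and $2n+1$, and assume $m\le n$. By (16), the middle site counts up to $n$. For $p\ge n$, as long as it has not been reset, (16) also shows that its neighbours at time $2p+1$ equal $p-m$ and $p-n$. It therefore stays at $n$ and is reset at time $2(m+n+1)$. This proves (14).

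Finally, consider the two maps that send a zero to the next zero on its left and on its right neighbouring site. By alternation they are bijections. They commute, because both compositions give the next zero on the same site. They therefore label all zeros by $(i,j)\in\mathbb Z^2$, with $x=j-i$. The reset time just found says that the times of the zeros obey

$$t(i+1,j+1)+t(i,j)=t(i+1,j)+t(i,j+1).$$

The general solution is $t(i,j)=\tau_i+\sigma_j$, which is (13).
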